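\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\,|\,}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title[Kac's program up to the phase transition]{Kac's Program for Ising Spin Exchange\\ up to the Phase Transition}
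\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kac particle system of the nonlinear spin-exchange equation consists of $N$ copies of an Ising model on $n$ sites which trade spins, subject to as many as $n$ conservation laws. Caputo and Morellini proved that its relative entropy decays at the optimal rate $1/n$ when the interaction has spectral width less than $1/2$. For interactions with bounded row sums, we prove decay at this rate whenever a single copy has bounded susceptibility and $N$ exceeds a constant \emph{independent of $n$}. The bound is uniform in the conservation laws and in the conserved values. It covers the Curie--Weiss model and the ferromagnet on $\mathbb Z^d$ at all $\beta<\beta_c$, the tree uniqueness regime, and spectral width less than $1$. For the single-site dynamics the susceptibility condition is also necessary, and the lower bound on $N$ cannot be removed. We further show that, for this dynamics, one particle in equilibrium is within relative entropy $O(n/N^2)$ of the Ising measure with the prescribed marginals. The proof combines a conditional Bochner inequality with a localization scheme that produces only bounded external fields.
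\end{abstract}

\maketitle

\section{Introduction and main results}

Kac \cite{Kac} proposed to study a Boltzmann-type equation
\begin{equation}\label{eq:nl}
\frac{dp_t}{dt}=p_t\circ p_t-p_t
\end{equation}
through a linear Markov process of $N$ colliding particles. Caputo and Morellini \cite{CM} carried out this program in a setting where each particle is a configuration of $n$ interacting spins. For weak interactions they proved a modified logarithmic Sobolev inequality (MLSI) for the particle system, with a constant of order $1/n$ uniformly in $N$, and deduced entropy decay for \eqref{eq:nl}. Their condition stops short of the phase transition. For the Curie--Weiss model it reads $\beta<1/2$, and they ask whether the rate $1/n$ for \eqref{eq:nl} persists up to $\beta_c=1$.

At the level of the particle system there is a real obstruction: two particles with prescribed single-site magnetizations do slow down beyond $\beta=1/2$. We show that this obstruction disappears once $N$ exceeds a constant. The constant does not depend on $n$, although the number of conservation laws may be proportional to the total number of spins. Thus a bounded population relaxes at the optimal rate in the whole high-temperature phase.

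\subsection{Spin system}
Let $\Omega=\{-1,1\}^n$. For a symmetric matrix $J$ and $h\in\R^n$, let
\[
\mu_{J,h}(\si)\propto\exp\big(\tfrac12\sca{\si}{J\si}+\sca h\si\big),\qquad \mu_J=\mu_{J,0}.
\]
The diagonal of $J$ plays no role, and interactions have zero diagonal unless otherwise stated. Writing $\|\cdot\|$ for the operator norm, define
\[
\overline J=\max_\ell\sum_{\ell'}|J_{\ell\ell'}|,\qquad
\kappa(J)=\sup_{h\in\R^n}\|\Cov(\mu_{J,h})\|,\qquad
\chi(J)=\sup_{0\le t\le1}\kappa(tJ).
\]
We call $\chi(J)$ the \emph{susceptibility}. It refers to a single copy of the model, without conservation laws.

\begin{example}\label{ex}
The following bounds are known.

(i) If $J$ has spectral width $\lambda=\lambda_{\max}(J)-\lambda_{\min}(J)<1$, then $\chi(J)\le(1-\lambda)^{-1}$; see \cite{BB,CE} or Lemma \ref{lem:stab}. For the Curie--Weiss model, $J_{\ell\ell'}=\beta/n$ for $\ell\ne\ell'$, one has $\lambda=\beta$ and $\overline J\le\beta$.

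(ii) If $J$ is ferromagnetic, then $\chi(J)=\|\Cov(\mu_J)\|$, by the FKG, Griffiths and Ding--Song--Sun \cite{DSS} inequalities. For the nearest-neighbor model on finite subsets of $\mathbb Z^d$ this is bounded at every $\beta<\beta_c(d)$ \cite{ABF}.

(iii) If $J$ is $\beta$ times the adjacency matrix of a graph of maximum degree $\Delta\ge3$, and $(\Delta-1)\tanh|\beta|\le1-\delta$, then $\overline J\le2$ and $\chi(J)=O(1/\delta)$ \cite{CLV}.
\end{example}

\subsection{Nonlinear dynamics and particle system}
We use the multi-component mean-field kernels of \cite{CM}. Fix a partition $\cA$ of $[n]$. To sample $p\circ p$, draw $\si,\si'$ independently from $p$, a uniform site $\ell$, and a uniform site $\ell'$ in the class of $\ell$. Exchange $\si_\ell$ and $\si'_{\ell'}$ with the heat-bath probability for $\mu_J\otimes\mu_J$, and output the first configuration. Equation \eqref{eq:nl} conserves the mean magnetization of each class. When $\cA$ consists of singletons we speak of the \emph{single-site} dynamics, which conserves all $n$ marginals.

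A configuration of $N$ particles $\si(1),\dots,\si(N)\in\Omega$ is a spin configuration on $V=[N]\times[n]$. The sets $T_\ell=[N]\times\{\ell\}$ are called \emph{columns}. The sets $[N]\times A$, $A\in\cA$, are called \emph{blocks}, and $\cB$ is the collection of blocks. A \emph{profile} $\rho$ prescribes the fraction of plus spins in each block, and $\Omega_{N,\rho}\ne\emptyset$ is the corresponding set of configurations. The multi-canonical measure is
\[
\mu_{N,J,\rho}=\mu_J^{\otimes N}(\,\cdot\tc\Omega_{N,\rho}).
\]
Let $\si^{xy}$ be $\si$ with the spins at $x,y\in V$ exchanged, and $\nabla^{xy}F(\si)=F(\si^{xy})-F(\si)$. For a positive probability $\nu$ on $\Omega_{N,\rho}$ set
\begin{equation}\label{eq:dir}
\cE_\nu(F,F')=\frac1{2n}\sum_{B\in\cB}\frac1{|B|}\sum_{x,y\in B}\sum_{\si}
\frac{\nu(\si)\nu(\si^{xy})}{\nu(\si)+\nu(\si^{xy})}\,\nabla^{xy}F(\si)\,\nabla^{xy}F'(\si).
\end{equation}
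The Kac particle system of \cite{CM} is the reversible chain with Dirichlet form \eqref{eq:dir} for $\nu=\mu_{N,J,\rho}$. It proposes exchanges at total rate $N$. Let $\alpha_N(J,\cA,\rho)$ be the largest $\alpha$ such that, for this $\nu$,
\[
\cE_\nu(F,\log F)\ge\alpha\,\Ent_\nu F\qquad\text{for all }F>0,
\]
where $\Ent_\nu F=\nu[F\log F]-\nu[F]\log\nu[F]$. Equivalently, $\alpha_N$ is the best exponential rate of decay of the relative entropy $H(\cdot\tc\nu)$ along the chain.

\subsection{Entropy decay}
Our main result is the following.

\begin{theorem}\label{th:main}
For every $a\ge1$ there are $N_0=N_0(a)$ and $c=c(a)>0$ such that
\[
\alpha_N(J,\cA,\rho)\ge\frac cn
\]
for all $n$, all $J$ with $\overline J\le a$ and $\chi(J)\le a$, all $N\ge N_0$, all partitions $\cA$ and all profiles $\rho$.
\end{theorem}

Since $\log(1/\mu_{N,J,\rho}(\si))\le(a+1)nN$, Pinsker's inequality shows that the chain is within total variation distance $\eps$ of equilibrium after $O(nN\log(nN/\eps))$ proposed exchanges, from any initial state. For $N=N_0$ this is $O(n\log(n/\eps))$.

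Letting $N\to\infty$ gives the following statement. By Example \ref{ex}(i), it answers the question of \cite[Section 4.5]{CM} about the Curie--Weiss model at $\beta<1$, for every partition.

\begin{corollary}\label{cor:nl}
Let $\overline J,\chi(J)\le a$, let $\cA$ be any partition, and let $p$ have mean magnetization in $(-1,1)$ on each class. Let $h$ be the field, constant on classes, for which $\mu_{J,h}$ has the same class magnetizations. Then the solution of \eqref{eq:nl} with $p_0=p$ satisfies
\[
H(p_t\tc\mu_{J,h})\le e^{-ct/(2n)}H(p\tc\mu_{J,h}),\qquad t\ge0.
\]
\end{corollary}

Neither the bound on the susceptibility nor the lower bound on $N$ can be dropped.

\begin{proposition}\label{prop:sharp}
\textup{(i)} For every $J$, every $\cA$ and every $h$ constant on classes,
\[
\limsup_{N\to\infty}\ \inf_\rho\alpha_N(J,\cA,\rho)\le\frac4{n\,\|\Cov(\mu_{J,h})\|}.
\]
\textup{(ii)} For the single-site Curie--Weiss dynamics with $N$ even, $\rho\equiv1/2$ and $\beta>1-1/N$, one has $\alpha_N\le C(\beta,N)/n^2$.
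\end{proposition}

Consider a family of interactions with bounded $\overline J$. Theorem \ref{th:main} and part (i) show that the single-site systems for $tJ$, $t\in[0,1]$, have rate at least $c/n$ for all large $N$ and all profiles \emph{if and only if} $\chi(J)$ is bounded on the family. For ferromagnets this equivalence holds for every partition, and with $t=1$ alone. Part (ii) shows that $N_0$ must diverge as $\beta\uparrow1$. With $N=2$ it shows that the constant $1/2$ in \cite[Theorem 1.10]{CM} is optimal for a statement covering all $N\ge2$.

\subsection{Kac chaos}
The same method quantifies how well one particle approximates the Ising measure. Let $P_1$ denote the marginal on the first particle.

\begin{theorem}\label{th:chaos}
For every $a\ge1$ there are $N_0,C$ with the following property. Let $\overline J,\chi(J)\le a$ and $N\ge N_0$, and let $\rho\in(0,1)^n$ be a single-site profile. If $h$ is the field with $\mu_{J,h}[\si_\ell]=2\rho_\ell-1$ for all $\ell$, then
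\[
H(P_1\mu_{N,J,\rho}\tc\mu_{J,h})\le\frac{Cn}{N^2}.
\]
\end{theorem}

Thus $N$ of order $\sqrt n/\eps$ suffices for total variation error $\eps$, uniformly in $\rho$. With such $N$, the particle system samples $\mu_{J,h}$ using $O(n^{3/2}\eps^{-1}\log(n/\eps))$ proposed exchanges, without knowledge of $h$.

\subsection{Related work}
Entropy production for nonlinear recombination at $J=0$ was studied in \cite{CS18}, and its Kac program in \cite{CP}. The single-site Ising dynamics was introduced in \cite{CS24}, where convergence rates are obtained for small $\overline J$. For the hard-core model, \cite{ACCMS} treats the single-site dynamics at low density, and the dynamics with one conservation law up to the critical density. When $\cA$ has one class, the particle system is a Kawasaki dynamics, for which we refer to \cite{BBD,KPPY}. The closest result to Theorem \ref{th:main} is \cite[Theorem 1.10]{CM}, which assumes spectral width less than $1/2$ and which builds on \cite{BBD,CCP}. The order $N^{-2}$ in Theorem \ref{th:chaos} is the one found by Lacker \cite{Lac} for continuous mean-field Gibbs measures.

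The argument of \cite{CM} uses stochastic localization and needs a covariance bound for all linear tilts of $\mu_{N,J,\rho}$. For Curie--Weiss with $\beta>1/2$ no such bound is uniform in $n$, however large $N$ is. Indeed, a tilt can freeze all but two particles, and this leaves the system of Proposition \ref{prop:sharp}(ii) with $N=2$. We therefore proceed in two steps, both confined to bounded fields.

The first step is a Poincar\'e inequality. We add Gaussian auxiliary variables and apply the Bochner formula one particle at a time. This use of the formula is due to Helffer \cite{Hel}, see also \cite{Led}, and it was applied to mean-field diffusions in \cite{GLWZ,Wang}. In our setting, conditioning on the column sums makes the law of one particle exactly an Ising measure, and the remaining part of the Hessian has a favorable sign up to a small error.

The second step passes from variance to entropy, which requires a new argument: the logarithmic Sobolev constant in \cite{Wang}, for example, deteriorates with the dimension of a particle. We replace $J$ by a sparse approximation, using \cite{KLS}, and remove it by finitely many rounds of weak binary observations. This is a localization scheme in the sense of \cite{CE}, related to the field dynamics of \cite{CFYZ} and its edge version \cite{CJMYZ}. Its useful feature is that all the fields it creates are bounded.

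\subsection{Plan of the paper}
Section \ref{sec:pre} collects estimates for one particle and for one block. Section \ref{sec:poinc} proves the Poincar\'e inequality and Section \ref{sec:mlsi} proves Theorem \ref{th:main}. The remaining statements are proved in Section \ref{sec:kac}. Unless indicated otherwise, constants $c,C$ depend only on $a$.

\section{Preliminary facts}\label{sec:pre}

\subsection{One particle}
The first two lemmas are standard consequences of the arguments in \cite{BB,CE}.

\begin{lemma}\label{lem:stab}
If $0\preceq M\preceq sI$ and $s\kappa(K)<1$, then $\kappa(K+M)\le\kappa(K)/(1-s\kappa(K))$. In particular, if $\chi(J)\le a$ and $\|K-J\|\le1/(4a)$, then $\chi(K)\le2a$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(K)$. By Gaussian integration, $\mu_{K+M,h}$ is a mixture of the measures $\mu_{K,h+M^{1/2}X}$. The density of $X$ is proportional to $e^{-|X|^2/2}$ times the partition function of this measure, so minus its logarithm has Hessian at least $(1-s\kappa)I$. For a unit vector $u$, the conditional mean of $\sca u\si$ is a $\sqrt s\,\kappa$-Lipschitz function of $X$. The Brascamp--Lieb inequality and the law of total variance give
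\[
\Var\sca u\si\le\kappa+\frac{s\kappa^2}{1-s\kappa}=\frac\kappa{1-s\kappa}.
\]
For the last claim, perturb $tJ$ by $M=t(K-J)+I/(4a)$, with $s=1/(2a)$.
\end{proof}

For $K$ with $\overline K\le a$, define
\begin{equation}\label{eq:G}
G=(K+(a+1)I)^{1/2},\qquad\text{so that}\qquad I\preceq G^2\preceq3aI.
\end{equation}
Set $\theta=e^{-3a^2}$. Infinite external fields are understood as pinned spins.

\begin{lemma}\label{lem:one}
Let $\overline K,\chi(K)\le a$ and $h\in[-\infty,\infty]^n$. Let $\si$ have law $\mu=\mu_{K,h}$, and let $X=G\si+g$, with $g$ an independent standard Gaussian vector. Then:
\begin{enumerate}
\item[(i)] $\theta\Var f(X)\le\E|\nabla f(X)|^2$ for all smooth $f$.
\item[(ii)] $\theta\Ent_\mu F\le\sum_\ell\mu[\Ent_\ell F]$ for all $F\ge0$, where $\Ent_\ell$ is the entropy conditional on all spins except $\si_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_t=tG\si+W_t$, with $W$ a Brownian motion. The law of $\si$ given $(X_s)_{s\le t}$ is $\varrho_t=\mu_{(1-t)K,h+GX_t}$. The martingale $\varrho_t[F]$ has quadratic variation rate
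\[
|G\Cov_{\varrho_t}(F,\si)|^2\le3a^2\Var_{\varrho_t}F.
\]
Hence $\E\Var_{\varrho_1}F\ge\theta\Var_\mu F$. In other words, the map $F\mapsto\E[F\tc X]$ has squared norm at most $1-\theta$ on centered functions. So does its adjoint $f\mapsto\E[f\tc\si]$. Thus $\theta\Var f\le\E\Var(f\tc\si)$, and (i) follows from the Gaussian Poincar\'e inequality.

All linear tilts of $\varrho_t$ have covariance at most $aI$. The entropy conservation estimate of \cite{CE}, in the form of \cite[Lemma 3.2]{CCP}, then gives $\E\Ent_{\varrho_1}F\ge\theta\Ent_\mu F$. Since $\varrho_1$ is a product measure, (ii) follows from tensorization and the concavity of $\varrho\mapsto\varrho[\Ent_\ell F]$.
\end{proof}

We shall use the following criterion \cite[Proposition 4.8.3]{BGL}. Let $\pi\propto e^{-U}$ be a probability on $\R^d$, with $U$ smooth and $\nabla^2U$ bounded. Then $\gamma\Var_\pi f\le\pi[|\nabla f|^2]$ holds for all $f$ if and only if
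\begin{equation}\label{eq:bochner}
\pi\big[\|\nabla^2f\|_\HS^2+\sca{\nabla f}{\nabla^2U\,\nabla f}\big]\ge\gamma\,\pi[|\nabla f|^2]\qquad\text{for all }f\in C_c^\infty(\R^d).
\end{equation}

\subsection{Independent spins with fixed magnetization}
Let $T$ be a set of $m$ points and let $z\in\R^T$. Let $\mathbb P_k$ be the probability proportional to $e^{\sca z\si}$ on the configurations with exactly $k$ plus spins, and put
\[
p_k(x)=\mathbb P_k(\si_x=1),\qquad\omega_x=e^{2|z_x|},\qquad W=\sum_{x\in T}\omega_x^{-1}.
\]
Part (iii) of the next lemma says that the off-diagonal covariance is almost negative semidefinite. Related semidefinite bounds appear in \cite{RS}.

\begin{lemma}\label{lem:slice}
Let $O$ be the covariance matrix of $\mathbb P_k$ with its diagonal set to zero. Then:
\begin{enumerate}
\item[(i)] $0\le p_k(x)-p_{k-1}(x)\le3\omega_x/W$, for $1\le k\le m$.
\item[(ii)] The entries of $O$ are nonpositive, $\|O\|\le1$ and $\Cov(\mathbb P_k)\preceq2I$.
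\item[(iii)] $O\preceq\diag(24\,\omega_x^2/W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_k$ be the $k$-th elementary symmetric polynomial in the variables $w_x=e^{2z_x}$. A superscript $x$ means that $w_x$ is set to zero. Put $\lambda_k=e_{k-1}/e_k$ for $0\le k\le m+1$, and $\lambda^x_k=e^x_{k-1}/e^x_k$ for $0\le k\le m$. By Newton's inequalities both sequences increase from $0$ to $\infty$.

The identity $e_k=e_k^x+w_xe^x_{k-1}$ shows that $\lambda_k$ lies between $\lambda^x_{k-1}$ and $\lambda^x_k$. It also shows that $p_k(x)=\phi(w_x\lambda_k^x)$, where $\phi(t)=t/(1+t)$. Therefore
\begin{equation}\label{eq:inter}
\phi(w_x\lambda_k)\le p_k(x)\le\phi(w_x\lambda_{k+1}).
\end{equation}
Summing over $x$, we see that $\Phi(\lambda)=\sum_x\phi(w_x\lambda)$ satisfies $j-1\le\Phi(\lambda_j)\le j$ for $0\le j\le m+1$. The ratio of the derivatives of $\phi(w_x\lambda)$ and $\phi(\lambda)$ is $w_x(1+\lambda)^2/(1+w_x\lambda)^2$, which lies in $[\omega_x^{-1},\omega_x]$. Hence
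\[
W\big(\phi(\lambda_{k+1})-\phi(\lambda_{k-1})\big)\le\Phi(\lambda_{k+1})-\Phi(\lambda_{k-1})\le3.
\]
Using \eqref{eq:inter} and the same ratio bound gives (i).

For (ii) and (iii) we may assume $1\le k\le m-1$. Let $Q=e_{k-1}^2-e_ke_{k-2}$. Computing the four probabilities for the pair $(\si_x,\si_y)$ gives
\[
O_{xy}=-4w_xw_yQ^{xy}/e_k^2,\qquad x\ne y.
\]
The polynomial $Q=\sum_\gamma q_\gamma w^\gamma$ has nonnegative coefficients: each monomial contains an even number $2j$ of variables to the first power, and its coefficient is $\binom{2j}j-\binom{2j}{j+1}$. So $O_{xy}\le0$. The magnetization is fixed, so $\sum_y|O_{xy}|=\Var\si_x\le1$. This proves (ii).

With the convention $Q^{xx}=Q^x$, the matrix
\[
Q^{xy}=\sum_\gamma q_\gamma w^\gamma\,\mathbf 1(\gamma_x=0)\,\mathbf 1(\gamma_y=0)
\]
is positive semidefinite. Consequently $O\preceq4\diag(d_x)$, where
\[
d_x=\frac{w_x^2Q^x}{e_k^2}=p_k(x)^2\Big(1-\frac{\lambda^x_{k-1}}{\lambda^x_k}\Big)=p_k(x)\,\frac{p_k(x)-p_{k-1}(x)}{1-p_{k-1}(x)}.
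\]
Flipping all spins leaves statement (iii) unchanged and replaces $\lambda_k$ by $1/\lambda_{k+1}$. We may thus assume $\lambda_k\le1$. Then $(1-p_{k-1}(x))^{-1}\le1+w_x\lambda_k\le2\omega_x$, and (i) gives $d_x\le6\omega_x^2/W$.
\end{proof}

\subsection{The Down-Up walk}
For a positive probability $\nu$ on $\Omega_{N,\rho}$, and for $x,y$ in a block $B$, define
\[
c(\si,\si^{xy})=\mathbf 1(\si_x=1,\si_y=-1)\,\frac{\nu(\si^{xy})}{\sum_{y'\in U}\nu(\si^{xy'})},\qquad U=\{x\}\cup\{y'\in B:\si_{y'}=-1\}.
\]
These rates are reversible for $\nu$. Their Dirichlet form is
\[
\cE^{\rm du}_\nu(F,F')=\frac12\sum_{B\in\cB}\sum_{x,y\in B}\nu\big[c(\si,\si^{xy})\nabla^{xy}F\,\nabla^{xy}F'\big].
\]
We use the following result, which rests on \cite{CGM}.

\begin{theorem}[{\cite[Theorem 3.7]{CM}}]\label{th:du}
Let $\nu(\si)\propto\exp(\frac12\sca\si{\Lambda\si}+\sca h\si)$ on $\Omega_{N,\rho}$, where $h\in\R^V$ and $0\preceq\Lambda\preceq\lambda I$ with $\lambda<1/2$. Then $(1-2\lambda)^2\Ent_\nu F\le\cE_\nu^{\rm du}(F,\log F)$ for all $F>0$.
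\end{theorem}

For $F$ defined on the whole cube $\{-1,1\}^V$, put $|\partial F|^2=\sum_x(F(\si^x)-F(\si))^2$, where $\si^x$ is $\si$ flipped at $x$. When $\Lambda=0$, linearizing Theorem \ref{th:du} gives
\begin{equation}\label{eq:free}
\Var_\nu F\le2\cE^{\rm du}_\nu(F,F)\le4\,\nu[|\partial F|^2].
\end{equation}
For the second inequality, split the move $\si\to\si^{xy}$ at $\si^x=(\si^{xy})^y$, and use reversibility together with $\sum_yc(\si,\si^{xy})\le1$.

\section{A Poincar\'e inequality for the multi-canonical measure}\label{sec:poinc}

Localization will produce different interactions and fields for different particles, so we work with the following class.

\begin{definition}
A probability $\nu$ on $\Omega_{N,\rho}$ is \emph{$a$-admissible} if $\nu(\si)\propto\prod_{i=1}^N\mu_{K_i,h_i}(\si(i))$, where $\overline{K_i}\le a$, $\chi(K_i)\le a$ and $\|h_i\|_\infty\le a$ for every $i$.
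\end{definition}

Fix such a $\nu$. Define $G_i$ from $K_i$ as in \eqref{eq:G}, and let $G=\bigoplus_iG_i$ and $h=(h_i)_i\in\R^V$. Sample $\si$ from $\nu$ and set
\[
X=G\si+g,\qquad z=h+GX,
\]
where $g$ is an independent standard Gaussian vector in $\R^V$. The joint density of $(\si,X)$ is proportional to
\begin{equation}\label{eq:joint}
\mathbf 1(\si\in\Omega_{N,\rho})\exp\big(-\tfrac12|X|^2+\sca z\si\big).
\end{equation}
Given $X$, the blocks are therefore independent, and each has a law of the type in Lemma \ref{lem:slice}.

\begin{theorem}\label{th:poinc}
There are $N_1=N_1(a)$ and $C=C(a)$ such that the following holds for all $n,\cA,\rho$ and all $N\ge N_1$. If $\nu$ is $a$-admissible, then
\begin{align}
\Var f(X)&\le C\,\E|\nabla f(X)|^2&&\text{for smooth }f:\R^V\to\R,\label{eq:PX}\\
\Var_\nu F&\le C\,\nu[|\partial F|^2]&&\text{for }F:\{-1,1\}^V\to\R.\label{eq:Ps}
\end{align}
\end{theorem}

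If $e^{-U}$ is the density of $X$, then \eqref{eq:joint} gives
\[
\nabla^2U=I-G\Sigma G,\qquad\Sigma=\Cov(\si\tc X)\preceq2I.
\]
We compare $\Sigma$ with a diagonal matrix. Let $S_\ell$ be the number of plus spins in the column $T_\ell$, and let $S=(S_\ell)_\ell$. This vector is deterministic in the single-site case and random in general. Define
\[
v_x=\Var(\si_x\tc X,S),\qquad D=\diag\big(\E[v_x\tc X]\big).
\]

\subsection{The diagonal part}

\begin{lemma}\label{lem:diag}
For $f\in C_c^\infty(\R^V)$ and $u=G\nabla f$,
\[
\E\big[\|\nabla^2f\|_\HS^2+|\nabla f|^2-\sca u{Du}\big]\ge\theta\,\E|\nabla f|^2.
\]
\end{lemma}

\begin{proof}
Fix a particle $i$, and condition on $S$ and on $X(j)$ for all $j\ne i$. Sum \eqref{eq:joint} over the spins of the other particles. Since $S$ is fixed, this sum factorizes over columns, and the factor for $T_\ell$ depends on $(\si(i),X(i))$ only through $\si_\ell(i)$. Any nonnegative function of one spin acts as an external field, possibly infinite. Hence $(\si(i),X(i))$ has exactly the law in Lemma \ref{lem:one}, with interaction $K_i$ and some field $h'$.

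The potential of this conditional law of $X(i)$ has Hessian $I-G_i\diag(v_{(i,\ell)})_\ell\,G_i$. Apply Lemma \ref{lem:one}(i) and \eqref{eq:bochner} to $f$ as a function of $X(i)$, and average over the conditioning. Writing $\nabla_i$ for the gradient in $X(i)$, we get
\[
\E\Big[\|\nabla_i^2f\|^2_\HS+|\nabla_if|^2-\sum_\ell v_{(i,\ell)}u_{(i,\ell)}^2\Big]\ge\theta\,\E|\nabla_if|^2.
\]
Sum over $i$ and use $\sum_i\|\nabla_i^2f\|_\HS^2\le\|\nabla^2f\|_\HS^2$. Since $u$ is a function of $X$, we may replace $v_x$ by $\E[v_x\tc X]$.
\end{proof}

\subsection{The remainder}
For $x\in T_\ell$ put
\[
\zeta_x=z_x^2+\frac1N\sum_{y\in T_\ell}z_y^2.
\]

\begin{lemma}\label{lem:rem}
For every $\delta>0$ there is $N(\delta)$ such that, for $N\ge N(\delta)$ and every value of $X$,
\[
\Sigma-D\preceq\delta\diag(1+\zeta_x).
\]
\end{lemma}

\begin{proof}
Let $W_\ell=\sum_{y\in T_\ell}\omega_y^{-1}\le N$. Apply Lemma \ref{lem:slice}(iii) to each block. A block containing $x\in T_\ell$ contains all of $T_\ell$, so the off-diagonal part of $\Sigma$ is bounded above by $\diag(24\omega_x^2/W_\ell)$.

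The diagonal entries of $\Sigma-D$ are
\[
\Sigma_{xx}-D_{xx}=\Var\big(\E[\si_x\tc X,S]\,\big|\,X\big)\in[0,1].
\]
Given $X$, the quantity $\E[\si_x\tc X,S]$ depends only on $S_\ell$. It is $(6\omega_x/W_\ell)$-Lipschitz in $S_\ell$, by Lemma \ref{lem:slice}(i) applied to $T_\ell$. Negative correlation gives $\Var(S_\ell\tc X)\le N/4$. Hence $\Sigma_{xx}-D_{xx}\le9N\omega_x^2/W_\ell^2$.

We have $\omega_x\le e^{2\sqrt{\zeta_x}}$, and $W_\ell\ge Ne^{-2\sqrt{\zeta_x}}$ by Jensen's inequality. Together with Lemma \ref{lem:slice}(ii), this yields
\begin{equation}\label{eq:two}
\Sigma-D\preceq\frac{33}N\diag\big(e^{8\sqrt{\zeta_x}}\big),\qquad\|\Sigma-D\|\le2.
\end{equation}
Let $R=(2+8/\delta)/\delta$. Split a vector as $u=u'+u''$, where $u'$ is its restriction to $\{x:\zeta_x\le R\}$. Use the first bound in \eqref{eq:two} for $u'$ and the second for the other terms:
\begin{align*}
\sca u{(\Sigma-D)u}&\le\frac{33}Ne^{8\sqrt R}|u'|^2+4|u'||u''|+2|u''|^2\\
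&\le\Big(\frac{33}Ne^{8\sqrt R}+\frac\delta2\Big)|u'|^2+\delta R\,|u''|^2.
\end{align*}
The claim follows with $N(\delta)=66e^{8\sqrt R}/\delta$.
\end{proof}

When $n$ is large and $N$ is fixed, some of the $\zeta_x$ are typically large. The next lemma allows us to absorb them into the Hessian term of \eqref{eq:bochner}, without a union bound.

\begin{lemma}\label{lem:hardy}
For $x\in V$ and $\varphi\in C_c^\infty(\R^V)$, one has $\E[\zeta_x\varphi^2]\le C\,\E[\varphi^2+|\nabla\varphi|^2]$.
\end{lemma}

\begin{proof}
It suffices to treat $z_y^2$ in place of $\zeta_x$. Condition on $\si$ and write
\begin{equation}\label{eq:z}
z_y=(h+G^2\si)_y+(Gg)_y.
\end{equation}
The first term is at most $4a$ in absolute value. The second is $\sqrt{a+1}\,g_1$, where $g_1$ is the component of $g$ along a unit vector. Gaussian integration by parts in that direction gives
\[
\E[g_1^2\varphi^2]=\E[\varphi^2]+2\E[g_1\varphi\,\partial_1\varphi]\le\E[\varphi^2]+\tfrac12\E[g_1^2\varphi^2]+2\E|\nabla\varphi|^2.
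\]
Rearranging concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:poinc}}
Let $f\in C_c^\infty(\R^V)$ and $u=G\nabla f$. Put
\[
\mathcal Q=\E\big[\|\nabla^2f\|_\HS^2+|\nabla f|^2\big],\qquad\Gamma=\mathcal Q-\E\sca u{\Sigma u}.
\]
Then $\Gamma$ is the left side of \eqref{eq:bochner}, and $\mathcal Q\le\Gamma+6a\,\E|\nabla f|^2$. Apply Lemma \ref{lem:rem}, and then Lemma \ref{lem:hardy} to each $\varphi=u_x$. Since $\sum_x|\nabla u_x|^2\le3a\|\nabla^2f\|_\HS^2$, we obtain
\[
\E\sca u{(\Sigma-D)u}\le C_1\delta\,\mathcal Q,\qquad N\ge N(\delta),
\]
with $C_1=C_1(a)$. Lemma \ref{lem:diag} now gives
\[
\Gamma\ge\theta\,\E|\nabla f|^2-C_1\delta\big(\Gamma+6a\,\E|\nabla f|^2\big).
\]
Choose $\delta=\theta/(18aC_1)$ and $N_1=N(\delta)$. Then $\Gamma\ge\frac\theta2\E|\nabla f|^2$, and \eqref{eq:PX} follows from \eqref{eq:bochner}, with constant $2/\theta$.

For \eqref{eq:Ps}, take $f(X)=\E[F\tc X]$. Then $\nabla f=G\Cov(F,\si\tc X)$, so $|\nabla f|^2\le6a\Var(F\tc X)$. The law of total variance gives
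\[
\Var_\nu F\le(1+12a/\theta)\,\E\Var(F\tc X).
\]
Finally, apply \eqref{eq:free} to the law of $\si$ given $X$. \qed

\section{Relative entropy decay for the particle system}\label{sec:mlsi}

In this section $\overline J,\chi(J)\le a$ and $\eps=1/(16a)$. We decompose $\mu_{N,J,\rho}$ into measures covered by Theorem \ref{th:du}, keeping all intermediate measures admissible.

\subsection{A sparse approximation of the interaction}
We use \cite[Theorem 1.4]{KLS}. It states that if $\xi_b$ are independent real random variables with finite support and $u_b$ are vectors, then some outcome of $(\xi_b)$ satisfies
\[
\Big\|\sum_b(\xi_b-\E\xi_b)u_bu_b^{\mathsf T}\Big\|\le4\,\Big\|\sum_b\Var(\xi_b)(u_bu_b^{\mathsf T})^2\Big\|^{1/2}.
\]

\begin{lemma}\label{lem:sparse}
There is an interaction $J'$ with $\|J-J'\|\le\eps$ and $\overline{J'}\le a+1$, which has at most $\Delta=\Delta(a)$ nonzero entries in each row.
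\end{lemma}

\begin{proof}
Let $\eta=\eps^2/(256a)$. For each pair $b=\{\ell,\ell'\}$ with $J_b:=J_{\ell\ell'}\ne0$, let $u_b=\delta_\ell+\operatorname{sgn}(J_b)\delta_{\ell'}$, where $\delta_\ell$ is a coordinate vector. Let $\xi_b$ be the unbiased random rounding of $|J_b|$ to an adjacent multiple of $\eta$. Then $\Var\xi_b\le\eta|J_b|$ and $(u_bu_b^{\mathsf T})^2=2u_bu_b^{\mathsf T}$. Also $\|\sum_b|J_b|u_bu_b^{\mathsf T}\|\le2a$. So for some outcome the matrix $M=\sum_b(\xi_b-|J_b|)u_bu_b^{\mathsf T}$ has norm at most $8\sqrt{\eta a}=\eps/2$.

Set $J'_b=\operatorname{sgn}(J_b)\xi_b$. The off-diagonal part of $M$ is $J'-J$, so $\|J'-J\|\le\eps$. The diagonal entries of $M$ show that $\overline{J'}\le a+\eps/2$. Every nonzero entry of $J'$ has modulus at least $\eta$, so we can take $\Delta=(a+1)/\eta$.
\end{proof}

\subsection{Localization with bounded fields}
A \emph{bond} is a pair $b=\{x,y\}$ with $x=(i,\ell)$, $y=(i,\ell')$ and $J'_b:=J'_{\ell\ell'}\ne0$. Each point of $V$ lies in at most $\Delta$ bonds.

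Call a function \emph{small} if it is a sum over bonds of functions $\varphi_b(\si_x,\si_y)$, each with oscillation at most $\eps/\Delta$. Expand each $\varphi_b$ in the basis $1,\si_x,\si_y,\si_x\si_y$. This shows that multiplying a density by the exponential of a small function changes each field by at most $\eps$. It changes the interaction of each particle by a matrix whose absolute row sums, and hence norm, are at most $\eps$.

Given an integer $L$, define $\gamma_b>0$ by $\frac12\log\cosh(2\gamma_b)=|J_b'|/L$, and put
\[
\tau_b=\gamma_b\big(\si_x+\operatorname{sgn}(J'_b)\si_y\big),\qquad q_b=\frac{e^{\tau_b}}{2\cosh\tau_b}.
\]
Since $\log\cosh\tau_b=(|J'_b|+J'_b\si_x\si_y)/L$, we have, as functions of $\si$,
\begin{equation}\label{eq:cancel}
q_b\propto e^{\tau_b-J_b'\si_x\si_y/L},\qquad1-q_b\propto e^{-\tau_b-J'_b\si_x\si_y/L}.
\end{equation}
As $L\to\infty$, $q_b\to1/2$ uniformly, at a speed depending only on $a$. Fix $L=L(a)$ so large that $q_b\in[1/4,3/4]$, and that $\log q_b$ and $\log(1-tq_b)$ have oscillation at most $\eps/\Delta$ for all $t\in[0,1]$.

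In one \emph{round} we observe a random set $\xi$ of bonds. Given $\si$, it contains each bond $b$ independently with probability $q_b(\si)$. Start from $\si\sim\mu_{N,J,\rho}$ and perform $L$ conditionally independent rounds. By Bayes' rule and \eqref{eq:cancel}, after $j$ rounds the posterior law of $\si$ has interaction exactly $J-\frac jLJ'$ in every particle, whatever the outcomes. Its fields are bounded by $j\eps$.

Put $a'=\max(2a+2,L+1)$. We will use the following fact.
\begin{equation}\label{eq:adm}
\begin{minipage}{0.84\textwidth}
If $\varrho$ is a posterior after $j\le L$ rounds and $\varphi,\varphi'$ are small, then the probability proportional to $e^{\varphi+\varphi'}\varrho$ is $a'$-admissible.
\end{minipage}
\end{equation}
Indeed, its fields are at most $L+1$, and its interactions $K_i$ satisfy $\overline{K_i}\le2a+2$. Moreover $\|K_i-(1-\frac jL)J\|\le3\eps\le1/(4a)$, so Lemma \ref{lem:stab} gives $\chi(K_i)\le2a$.

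\begin{lemma}\label{lem:round}
Let $N\ge N_1(a')$. Let $\varrho$ be a posterior after $j<L$ rounds, and let $\varrho'$ be the random posterior after one more round. Then $\E\Ent_{\varrho'}F\ge c\Ent_\varrho F$ for all $F>0$.
\end{lemma}

\begin{proof}
Assume $\varrho[F]=1$ and put $P=F\varrho$. For $t\in[0,1]$ consider the observation with likelihood
\[
\mathsf L_t(\xi\tc\si)=\prod_{b\in\xi}tq_b(\si)\prod_{b\notin\xi}(1-tq_b(\si)).
\]
Let $P_t$ and $\varrho_t$ be the laws of $\xi$ under the priors $P$ and $\varrho$. Let $P^{t,\xi}$ and $\varrho^{t,\xi}$ be the corresponding posteriors. By the chain rule,
\[
R(t):=\sum_\xi P_t(\xi)H(P^{t,\xi}\tc\varrho^{t,\xi})=H(P\tc\varrho)-H(P_t\tc\varrho_t).
\]
This is continuous on $[0,1]$, with $R(0)=\Ent_\varrho F$ and $R(1)=\E\Ent_{\varrho'}F$.

Put $r_b=q_b/(1-tq_b)\in[1/4,3]$. For $b\notin\xi$ one has $\mathsf L_t(\xi\cup\{b\}\tc\si)=t\,r_b(\si)\,\mathsf L_t(\xi\tc\si)$. Differentiating $\mathsf L_t$, we see that $P_t$ and $\varrho_t$ solve the forward equations of processes which add the bond $b$ at rates
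\[
\mathsf p_b=P^{t,\xi}[r_b]\qquad\text{and}\qquad\mathsf q_b=\varrho^{t,\xi}[r_b],
\]
respectively. The same identity shows that adding $b$ multiplies $P_t/\varrho_t$ by $\mathsf p_b/\mathsf q_b$. Therefore, for $t\in(0,1)$,
\begin{equation}\label{eq:deriv}
-R'(t)=\sum_\xi P_t(\xi)\sum_{b\notin\xi}\Big(\mathsf p_b\log\frac{\mathsf p_b}{\mathsf q_b}-\mathsf p_b+\mathsf q_b\Big)\le4\sum_\xi P_t(\xi)\sum_b(\mathsf p_b-\mathsf q_b)^2.
\end{equation}
The inequality uses $\log s\le s-1$ and $\mathsf q_b\ge1/4$.

Fix $t$ and $\xi$. Let $d_b=\mathsf p_b-\mathsf q_b$ and $\Psi=\sum_bd_br_b$. Then
\[
P^{t,\xi}[\Psi]-\varrho^{t,\xi}[\Psi]=|d|^2,\qquad|\partial\Psi|^2\le18\Delta|d|^2.
\]
The measure $\varrho^{t,\xi}$ is proportional to $e^\varphi\varrho$ with $\varphi$ small. Since $|d_b|\le3$, the function $s\Psi$ is small for $0\le s\le s_0:=\eps/(9\Delta)$. By \eqref{eq:adm} and \eqref{eq:Ps}, the variance of $\Psi$ under the probability proportional to $e^{s\Psi}\varrho^{t,\xi}$ is at most $2C_2|d|^2$, with $C_2=C_2(a)$. Integrating twice in $s$ gives
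\[
\log\varrho^{t,\xi}\big[e^{s(\Psi-\varrho^{t,\xi}[\Psi])}\big]\le C_2s^2|d|^2,\qquad0\le s\le s_0.
\]
The variational principle for the entropy now yields $s|d|^2\le H(P^{t,\xi}\tc\varrho^{t,\xi})+C_2s^2|d|^2$. With $s=\min(s_0,1/(2C_2))$ we get
\[
|d|^2\le\frac2s\,H(P^{t,\xi}\tc\varrho^{t,\xi}).
\]
By \eqref{eq:deriv}, $-R'\le(8/s)R$. Hence $R(1)\ge e^{-8/s}R(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $N\ge N_0:=N_1(a')$ and $\nu=\mu_{N,J,\rho}$. Let $\hat\nu$ be the random posterior after $L$ rounds. Iterating Lemma \ref{lem:round},
\begin{equation}\label{eq:iter}
\nu=\E\hat\nu,\qquad\Ent_\nu F\le C\,\E\Ent_{\hat\nu}F.
\end{equation}
Under $\hat\nu$ every particle has interaction $J-J'$. After adding $\eps I$, this matrix has spectrum in $[0,1/8]$. Theorem \ref{th:du} therefore gives $\Ent_{\hat\nu}F\le2\cE^{\rm du}_{\hat\nu}(F,\log F)$.

We next compare the Down-Up rates with the exchange rates. Flipping all spins of a block conjugates the interaction by a diagonal sign matrix and changes the signs of some fields. It preserves the spectrum, the absolute row sums and the form \eqref{eq:dir}. So, before applying Theorem \ref{th:du}, we may assume that at least half of the spins in each block are minus. By \eqref{eq:adm}, all ratios $\hat\nu(\si^{xy})/\hat\nu(\si)$ lie in $[M^{-1},M]$, where $M=e^{8a'}$. Thus, for $x,y\in B$,
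\[
c(\si,\si^{xy})\le\frac{2M^2}{|B|}\le\frac{2M^2(1+M)}{|B|}\cdot\frac{\hat\nu(\si^{xy})}{\hat\nu(\si)+\hat\nu(\si^{xy})}.
\]
It follows that $\Ent_{\hat\nu}F\le Cn\,\cE_{\hat\nu}(F,\log F)$.

Finally, the function $(s,t)\mapsto st/(s+t)$ is concave, and $\nabla^{xy}F\,\nabla^{xy}\log F\ge0$. Hence $\E\,\cE_{\hat\nu}(F,\log F)\le\cE_\nu(F,\log F)$. Together with \eqref{eq:iter}, this gives $\Ent_\nu F\le Cn\,\cE_\nu(F,\log F)$. \qed

\section{Completing Kac's program}\label{sec:kac}

\subsection{Proof of Corollary \ref{cor:nl}}
We use the transfer argument of \cite[Section 4]{CM}, which holds for arbitrary $J$. Let $\mu=\mu_{J,h}$, and let $\mathcal D(q)$ be the entropy dissipation, so that $\frac d{dt}H(p_t\tc\mu)=-\mathcal D(p_t)$. Let $q>0$ have the same class magnetizations as $\mu$. By \cite[Propositions 4.9 and 4.10]{CM}, there are profiles $\rho_N$ such that, with $\nu_N=\mu_{N,J,\rho_N}$ and $F_N=q^{\otimes N}(\cdot\tc\Omega_{N,\rho_N})/\nu_N$,
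\[
\tfrac1N\Ent_{\nu_N}F_N\to H(q\tc\mu),\qquad\tfrac1N\cE_{\nu_N}(F_N,\log F_N)\to2\mathcal D(q).
\]
Theorem \ref{th:main} gives $\mathcal D(q)\ge\frac c{2n}H(q\tc\mu)$. Gronwall's lemma proves the claim for $p>0$. For general $p$, apply it to $(1-\delta)p+\delta\mu$ and let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{th:chaos}}
Let $p=P_1\mu_{N,J,\rho}$, $m=N-1$ and $k_\ell=N\rho_\ell\in[1,m]$. Assume $m\ge N_1(a)$. We have $p(\tau)\propto\mu_J(\tau)Z(\tau)$, where $Z(\tau)>0$ is the partition function of $m$ particles with $k_\ell-\mathbf 1(\tau_\ell=1)$ plus spins in column $\ell$. Under $p$, the spin $\tau_\ell$ given the others feels the field $(J\tau)_\ell+\psi_\ell(\tau)$, where
\[
\psi_\ell(\tau)=\frac{\tau_\ell}2\log\frac{Z(\tau)}{Z(\tau^\ell)}
\]
does not depend on $\tau_\ell$. The main step is the bound
\begin{equation}\label{eq:psi}
\Var_p\psi_\ell\le C/N^2.
\end{equation}

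Fix $\tau$, and let $\pi$ be the law of $X$ for the corresponding system of $m$ particles. For column $\ell$ of that system, use the notation of Lemma \ref{lem:slice} and its proof. Put $Y_\ell=(\lambda_{k_\ell})^{-\tau_\ell}$, which is a function of the fields $z_x$ in that column. Summing \eqref{eq:joint} over the spins gives a product of elementary symmetric polynomials, times a factor independent of $\tau$. Flipping $\tau_\ell$ multiplies this product by $Y_\ell$. Hence, for $\ell\ne\ell'$,
\[
\frac{Z(\tau^\ell)}{Z(\tau)}=\pi[Y_\ell],\qquad\frac{Z((\tau^\ell)^{\ell'})}{Z(\tau)}=\pi[Y_\ell Y_{\ell'}].
\]
With $\hat Y_\ell=Y_\ell/\pi[Y_\ell]$, this gives
\begin{equation}\label{eq:second}
|\psi_\ell(\tau^{\ell'})-\psi_\ell(\tau)|=\tfrac12\big|\log\big(1+\Cov_\pi(\hat Y_\ell,\hat Y_{\ell'})\big)\big|.
\end{equation}

Let $\bar\omega$ be the average of $\omega_x$ over the column. By Newton's inequalities, $\lambda_k\binom mk/\binom m{k-1}$ increases in $k\in[1,m]$. It starts at the reciprocal of the average of $w_x$ and ends at the average of $1/w_x$, so it lies in $[1/\bar\omega,\bar\omega]$. Consequently $\hat Y_\ell\le\bar\omega\,\pi[\bar\omega]$. By Lemma \ref{lem:slice}(i) and $W\ge m/\bar\omega$,
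\[
\Big|\frac{\partial\log Y_\ell}{\partial z_x}\Big|=2\big(p_{k_\ell}(x)-p_{k_\ell-1}(x)\big)\le\frac{6\omega_x\bar\omega}m.
\]
By \eqref{eq:z}, each moment of $\omega_x$ is bounded in terms of $a$. Hence $\pi[|\nabla_z\hat Y_\ell|^2]\le C/N$. Different $\hat Y_\ell$ depend on disjoint coordinates of $z$, so \eqref{eq:PX} gives
\[
\Var_\pi\Big(\sum_\ell u_\ell\hat Y_\ell\Big)\le\frac CN|u|^2,\qquad u\in\R^n.
\]
Each row of $\Cov_\pi(\hat Y)$ thus has Euclidean norm at most $C/N$, which is less than $1/2$ if $N_0$ is large. By \eqref{eq:second}, $|\partial\psi_\ell|^2(\tau)\le C/N^2$ for every $\tau$. Applying \eqref{eq:Ps} to the function $\psi_\ell(\si(1))$ proves \eqref{eq:psi}.

Now let $h'_\ell=p[\psi_\ell]$. Two single spins whose fields differ by $d$ have relative entropy at most $d^2/2$. Lemma \ref{lem:one}(ii) and \eqref{eq:psi} therefore give
\[
H(p\tc\mu_{J,h'})\le\frac1{2\theta}\sum_\ell\Var_p\psi_\ell\le\frac{Cn}{N^2}.
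\]
By exchangeability, $p$ and $\mu_{J,h}$ have the same single-site means. Hence $H(p\tc\mu_{J,h'})=H(p\tc\mu_{J,h})+H(\mu_{J,h}\tc\mu_{J,h'})$, and the theorem follows. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Let $\nu=\mu_{N,J,\rho}$ and $F=\sca u\si$, with $u\in\R^V$ a unit vector. Using $st/(s+t)\le(s+t)/4$ in \eqref{eq:dir},
\[
\cE_\nu(F,F)\le\frac1n\sum_{B\in\cB}\frac1{|B|}\sum_{x,y\in B}(u_x-u_y)^2\le\frac2n.
\]
Linearizing the MLSI gives $\alpha_N\Var_\nu F\le2\cE_\nu(F,F)$. Taking $u$ supported on the first particle, we get
\begin{equation}\label{eq:upper}
\alpha_N\le\frac4{n\,\|\Cov(P_1\nu)\|}.
\end{equation}

If $h$ is constant on classes, then $\nu=\mu_{J,h}^{\otimes N}(\cdot\tc\Omega_{N,\rho})$. By \cite[Proposition 4.8]{CM}, $P_1\nu\to\mu_{J,h}$ as $N\to\infty$ along suitable profiles. This proves (i).

For (ii), let $s_1,\dots,s_n\in\{-1,1\}^N$ be the columns and let $\bar s$ be their average. The measure $\nu$ is the law of $n$ independent uniform vectors with zero sum, reweighted by $\exp(\beta n|\bar s|^2/2)$. Under the law without the weight, $\E\sca y{s_1}^2=\frac N{N-1}|y|^2$ whenever $\sum_iy_i=0$. Since $\beta>1-1/N$, a small such $y$ satisfies
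\[
\gamma:=\log\E e^{\sca y{s_1}}-\frac{|y|^2}{2\beta}>0.
\]
The inequality $\frac\beta2|\bar s|^2\ge\sca y{\bar s}-\frac{|y|^2}{2\beta}$ shows that the normalizing constant is at least $e^{\gamma n}$. Hence $\nu(|\bar s|^2\le\gamma/\beta)\le e^{-\gamma n/2}$, and $\nu[|\bar s|^2]$ is bounded below uniformly in $n$. By symmetry, $n^{-1/2}\sum_\ell\si_\ell(1)$ is centered and has variance $n\,\nu[|\bar s|^2]/N$. Now \eqref{eq:upper} gives (ii). \qed

\subsection{Open problems}
The constants $N_0$ and $1/c$ produced by the proof grow very fast with the susceptibility. For the Curie--Weiss model, Proposition \ref{prop:sharp}(ii) shows that $N_0$ is at least of order $(1-\beta)^{-1}$, and it would be interesting to know whether this order suffices. The bound on $\overline J$ is used in an essential way in Lemmas \ref{lem:hardy} and \ref{lem:sparse}, so the Sherrington--Kirkpatrick model is not covered. Hard constraints also need further ideas. The single-site particle system for the hard-core model, with one occupied copy of each site, is a chain on proper $N$-colorings.

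\end{document}
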